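\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\def\R{{\bf R}}
\def\E{{\cal E}}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\Re{\operatorname{Re}}
\def\eps{\varepsilon}
\def\vt{\vartheta}

\title{A Dominant Mass Theorem for Relative Equilibria\\ of the Planar $N$-body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moeckel asked whether a linearly stable relative equilibrium must have one mass much larger than the sum of all the others. We study this question for every $N$, for local minima of the potential and, more generally, under a fixed lower bound on the Hessian. For each $\eps>0$ we find $\delta>0$, independent of $N$, with the following property. If the circular solution is spectrally stable and the second largest mass is at most $\delta$ times the total mass $M$, then the largest mass exceeds $(1-\eps)M$. In particular, the largest mass of a stable local minimum is always at least an absolute constant times $M$. If the second mass is that small and the largest does not exceed $(1-\eps)M$, the elliptic solutions are unstable as well, except for a set of eccentricities of measure at most $\eps$. No symmetry and no lower bound on the masses is assumed.
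\end{abstract}

{\bf MS classification:} 70F10, 70F15, 37J25, 35R11

{\bf Running title:} A Dominant Mass Theorem.

\section{Introduction}

Let $N$ particles have masses $m_1\ge\dots\ge m_N>0$, total mass $M$, positions $q_i\in\R^2$ and mutual distances $r_{ij}$. They move according to
\[
m_i\ddot q_i=\frac{\partial U}{\partial q_i},\qquad U=\sum_{i<j}\frac{m_im_j}{r_{ij}}.
\]
A configuration is central if $\partial U/\partial q_i=-\lambda m_iq_i$ for all $i$. We always choose units in which $M=\lambda=1$, so that
\begin{equation}\label{cc}
q_i=\sum_{j\ne i}m_j\frac{q_i-q_j}{r_{ij}^3}.
\end{equation}
Thus $q$ is a critical point of $U+I/2$, where $I=\sum m_i|q_i|^2$. In the mass inner product, the Hessian of this function is the symmetric operator $K$ given by
\begin{equation}\label{K}
\langle Kv,v\rangle=\sum_im_i|v_i|^2+\sum_{i<j}m_im_j\,(v_i-v_j)^TD^2g(q_i-q_j)(v_i-v_j),\qquad g(x)=\frac1{|x|}.
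\end{equation}

For each $e\in[0,1)$, a central configuration generates a homographic solution whose particles follow Kepler orbits of eccentricity $e$. This is an elliptic relative equilibrium (ERE), and it is a rigid rotation when $e=0$. In rotating and pulsating coordinates, with the true anomaly $t$ as time, its linearized equation is \cite{MS}
\begin{equation}\label{lin}
v''+2Jv'=\frac{Kv}{1+e\cos t},
\end{equation}
where $J$ turns each $v_i$ through a right angle. Let $\sigma_1,\dots,\sigma_{4N}$ be the multipliers of \eqref{lin} over one period $2\pi$, and put
\[
\Gamma(e)=\sum_j\log^+|\sigma_j|.
\]
The ERE is spectrally stable if $\Gamma(e)=0$, and this is necessary for linear stability. The multipliers coming from translations and from the Kepler motion equal $1$, so it makes no difference whether they are removed first.

The classical stable examples are Routh's triangles and Maxwell's rings. In both, one body carries nearly all the mass. Moeckel \cite{Mo94} found further examples of this kind and raised two questions for $e=0$, which are Problems 15 and 16 of \cite{ACS}. Must a linearly stable relative equilibrium have a dominant mass, say $m_1\ge10(M-m_1)$? Must its configuration be a nondegenerate minimum of $U$ on a level set of $I$? Roberts \cite{Ro} proved instability for equal masses when $N\ge24306$. Hu and Wu \cite{HW} recently answered both questions affirmatively for $N=4$, with the sharp ratio $(25+3\sqrt{69})/2$.

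For $e>0$, most results concern particular shapes. The Lagrangian solutions were analyzed in \cite{HLS}, the rings in \cite{HLO}, and the regular polygons in \cite{OW}. Liu \cite{Liu} proved that the rhombus solutions are unstable, using numerical input for part of the parameter range. Concave four-body configurations are treated in \cite{HW}.

In this paper the number of bodies and the shape are unrestricted. Our assumption on the configuration is
\begin{equation}\tag{H}\label{H}
K\ge-\Lambda
\end{equation}
for a fixed $\Lambda\ge0$. Since $Kq=3q$, every local minimum of $U$ on a level set of $I$, degenerate or not, satisfies \eqref{H} with $\Lambda=0$. We call
\[
l_i=\sum_{j\ne i}\frac{m_j}{r_{ij}^3}
\]
the \emph{tide} at the $i$-th body. Stability bounds the average of the $l_i$. That average counts bodies rather than mass, so a large number of very light bodies can determine it. We therefore need a lower bound that holds at each body, however light.

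\begin{lemma}\label{lem:main}
Given $\eps\in(0,1)$, $\Lambda\ge0$ and $R>0$, there is $\delta>0$ with the following property. If a central configuration of any number of bodies satisfies \eqref{H}, $m_1\le(1-\eps)M$ and $m_2\le\delta M$, then $l_i\ge R$ for every $i\ge2$.
\end{lemma}

\begin{theorem}\label{thm:main}
Given $\eps\in(0,1)$ and $\Lambda\ge0$, there is $\delta=\delta(\eps,\Lambda)>0$ such that the following holds for every $N$ and every central configuration with \eqref{H} and $m_2\le\delta M$.
\begin{itemize}
\item[(i)] If the circular solution is spectrally stable, then $m_1>(1-\eps)M$.
\item[(ii)] If $m_1\le(1-\eps)M$, then $\Gamma(e)\ge N/\eps$ at $e=0$ and at every $e\in[0,1)$ outside a set of Lebesgue measure at most $\eps$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
There is an absolute constant $c>0$ such that every spectrally stable circular solution generated by a local minimum satisfies
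\[
m_1\ge cM,\qquad\text{and}\qquad m_1>10(M-m_1)\ \text{ if }\ m_2\le cM.
\]
The same holds for arbitrary central configurations, with $c$ depending only on an upper bound for the frequencies of \eqref{lin}.
\end{corollary}

For local minima, a counterexample to the dominant mass conjecture would thus need two bodies that each carry a fixed fraction of the total mass, however large $N$ is. We do not exclude that case, and we do not remove \eqref{H}, so Problem 15 is not settled in full. The constant $\delta$ comes from compactness and is not explicit. We also do not know whether the exceptional set in (ii) is empty.

The proof has three steps. Testing \eqref{H} on random incompressible displacements gives an explicit inequality for the mutual distances. This inequality forces the small bodies to converge to a density of class $H^{1/2}$. A reflection argument then shows that the density fills a disc or an annulus around the heavy body, and that no position of finite tide is in equilibrium.

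Several ideas come from earlier work. The trace criterion is the one used by Roberts \cite{Ro}. Limits of globally minimizing central configurations were studied by Lindstrom \cite{Li}, and the regularity of local minimizers of continuum interaction energies in \cite{BCLR,CDM}. Rodiac \cite{Rod} passed second variations to a mean-field limit in Ginzburg--Landau theory. Our reflection argument is a variant of the Aleksandrov--Serrin method \cite{Se}, modified because the support is not known to be connected. The treatment of $e>0$ combines an estimate of Kahan \cite{Ka} with Herman's use of subharmonicity \cite{He}.

Section \ref{sec:red} reduces instability to a lower bound on the tides. Section \ref{sec:lim} derives the inequality and constructs the limit. Section \ref{sec:inst} describes all possible limits and proves the results above. The Appendix collects the facts about the half Laplacian that we use.

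\section{Reduction of the Linearized System to the Tides}\label{sec:red}

Let $L$ be the operator $(La)_i=\sum_{j\ne i}m_j(a_i-a_j)/r_{ij}^3$ on $\R^N$. Its diagonal entries are the tides. Since $\tr D^2g(x)=|x|^{-3}$, formula \eqref{K} gives
\begin{equation}\label{KL}
K+J^{-1}KJ=2+L\otimes I_2.
\end{equation}

\begin{proposition}[cf. \cite{Ro}]\label{prop:circ}
If the circular solution is spectrally stable, then $\sum_il_i\le2N$. If moreover its frequencies are at most $\omega_0$ in absolute value, then \eqref{H} holds with $\Lambda=\omega_0^2$.
\end{proposition}

\begin{proof}
At $e=0$ the matrix of \eqref{lin} is $A=\left(\begin{smallmatrix}0&1\\K&-2J\end{smallmatrix}\right)$. Its eigenvalues are imaginary, so by \eqref{KL},
\[
0\ge\tr A^2=2\tr K-8N=2\sum l_i-4N.
\]
A real $\omega$ is a frequency exactly when the Hermitian operator $K+\omega^2-2i\omega J$ is singular. This operator is positive for large $\omega$, hence nonnegative at $\omega_0$. Evaluating it on real vectors gives $K\ge-\omega_0^2$.
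\end{proof}

\begin{proposition}\label{prop:ell}
Assume \eqref{H}, and put $Q=(K+\Lambda+1)^{1/2}$ and $T=\tr Q$. Then $T\ge\sum_i\sqrt{l_i/2}$. For each $s\in(0,1)$ there is $C=C(\Lambda,s)$ such that
\[
\Gamma(0)\ge2\pi T-CN,\qquad \bigl|\{e\in[0,s]:\Gamma(e)<\pi T\}\bigr|\le CN/T.
\]
\end{proposition}

\begin{proof}
The function $X\mapsto\tr\sqrt X$ is monotone and subadditive on nonnegative matrices. Hence \eqref{KL} gives $T\ge\tr\sqrt L$. Let $\Delta=\operatorname{diag}(l_i)$. Then $0\le L\le2\Delta$, so $\sqrt L\le\sqrt{2\Delta}$, and therefore $\sqrt L\,(2\Delta)^{-1/2}\sqrt L\le\sqrt L$. Taking traces proves the first claim.

Fix $s'=(1+s)/2$ and let $e$ be complex with $|e|<s'$. Put $f=(1+e\cos t)^{-1/2}$, taking the branch with $\Re f>0$. In the variable $X=(fQv,v')$, equation \eqref{lin} becomes
\[
X'=(f{\cal Q}+E)X,\qquad {\cal Q}=\begin{pmatrix}0&Q\\Q&0\end{pmatrix},\qquad E=\begin{pmatrix}f'/f&0\\-(\Lambda+1)fQ^{-1}&-2J\end{pmatrix}.
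\]
Since $Q\ge1$, the norm of $E$ is bounded in terms of $\Lambda$ and $s$. The matrix ${\cal Q}$ is Hermitian and its positive eigenvalues have sum $T$. Volumes of any dimension therefore grow at logarithmic rate at most $T\Re f+4N\|E\|$. Consequently
\begin{equation}\label{up}
\Gamma(e)\le H(e)T+C_1N,\qquad H(e)=\Re\int_0^{2\pi}f\,dt.
\end{equation}
The function $H$ is harmonic and $H(0)=2\pi$. By Jensen's inequality, $H(e)\ge2\pi$ for real $e$.

At $e=0$, write ${\cal Q}+E$ in an orthonormal Schur basis as $\operatorname{diag}(\lambda_j)+{\cal N}$, with ${\cal N}$ strictly triangular. In the Hilbert--Schmidt norm,
\[
\|{\cal N}+{\cal N}^*\|_2=\|{\cal N}-{\cal N}^*\|_2\le\|E-E^*\|_2\le2\sqrt{4N}\,\|E\|.
\]
Taking Hermitian parts and then trace norms gives $2T\le\sum|\Re\lambda_j|+8N\|E\|$. Since $\sum\lambda_j=0$, we have $\sum|\Re\lambda_j|=\Gamma(0)/\pi$. Thus $\Gamma(0)\ge2\pi T-C_2N$.

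The function $\Gamma$ is the largest of the logarithms of the spectral radii of the exterior powers of the monodromy matrix. These matrices are holomorphic in $e$, so $\Gamma$ is subharmonic \cite[Section 6.4]{Ra}. By \eqref{up}, the function $W=HT+C_1N-\Gamma$ is nonnegative and superharmonic in $|e|<s'$, and $W(0)\le(C_1+C_2)N$.

Such a function is a positive superposition of Poisson and Green kernels of the disc \cite[Section 4.5]{Ra}. Each of these kernels $k$ satisfies $\int_0^sk(e)\,de\le C_3k(0)$ with $C_3=C_3(s)$. For poles near the boundary this is Harnack's inequality, and for the other poles it follows from the integrability of the logarithm. Hence $\int_0^sW\,de\le CN$. Since $W>\pi T$ at every real $e$ with $\Gamma(e)<\pi T$, Markov's inequality completes the proof.
\end{proof}

\section{The Limit of Many Small Masses}\label{sec:lim}

\subsection{An inequality for the mutual distances}

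For $h>0$ and $r=|x|$, put
\[
g_h=\frac1{\sqrt{r^2+h^2}},\qquad k_h=g-g_h-h^2g_h^3.
\]
The planar Fourier transforms are
\begin{equation}\label{FT}
\hat g_h(\xi)=2\pi\frac{e^{-h|\xi|}}{|\xi|},\qquad \hat k_h(\xi)=2\pi\,\frac{1-(1+h|\xi|)e^{-h|\xi|}}{|\xi|}\ge0.
\end{equation}

\begin{lemma}\label{lem:shear}
If \eqref{H} holds, then for all $h>0$ and all real numbers $\eta_1,\dots,\eta_N$,
\begin{equation}\label{shear}
\frac1{h^2}\sum_{i\ne j}m_im_j\eta_i\eta_jk_h(r_{ij})\le(1+\Lambda)\sum_im_i\eta_i^2+\frac12\sum_{i<j}m_im_j\frac{(\eta_i-\eta_j)^2}{r_{ij}^3}.
\end{equation}
\end{lemma}

\begin{proof}
With $n=x/r$ and $n^\perp=Jn$, define
\[
\phi(r)=\frac12-r^2+\frac{r^3}{\sqrt{1+r^2}}=\frac1\pi\int_0^1\frac{t^2}{t+r^2}\,\frac{dt}{\sqrt{t(1-t)}},
\]
\[
{\cal C}(x)=\phi\,nn^T+(r\phi)'\,n^\perp n^{\perp T}.
\]
The integral shows that $\phi$ is a positive mixture of Gaussians $e^{-\sigma r^2}$. If $\phi$ is replaced by one such Gaussian, then ${\cal C}=-JD^2\psi\,J^T$ with $\psi=e^{-\sigma r^2}/2\sigma$. The Fourier transform of this matrix is $\hat\psi\,(J\xi)(J\xi)^T\ge0$. Hence ${\cal C}$ is a positive definite kernel, and ${\cal C}(0)=\frac12I_2$.

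Put $a=\frac12-\phi$. Since $D^2g=r^{-3}(2nn^T-n^\perp n^{\perp T})$, we have
\begin{equation}\label{kid}
\tr\bigl(D^2g(x)({\cal C}(0)-{\cal C}(x))\bigr)=\frac{2a-(ra)'}{r^3}=-\frac1r\Bigl(\frac ar\Bigr)'=-k_1(r).
\end{equation}
If ${\cal C}(x)$ is replaced by ${\cal C}(x/h)$, the right side becomes $-h^{-2}k_h(r)$.

Take a centered Gaussian vector $v$ with $\mathbb E\,v_iv_j^T=\eta_i\eta_j\,{\cal C}((q_i-q_j)/h)$. Then $\mathbb E|v_i|^2=\eta_i^2$ and
\[
\mathbb E\,(v_i-v_j)(v_i-v_j)^T=\tfrac12(\eta_i-\eta_j)^2I_2+2\eta_i\eta_j\bigl({\cal C}(0)-{\cal C}((q_i-q_j)/h)\bigr).
\]
By \eqref{K} and \eqref{kid}, the inequality $\mathbb E\langle(K+\Lambda)v,v\rangle\ge0$ is exactly \eqref{shear}.
\end{proof}

We also use the weak form of \eqref{cc}: for any vectors $v_i$,
\begin{equation}\label{first}
\sum_im_iq_i\cdot v_i=\sum_{i<j}m_im_j\frac{(q_i-q_j)\cdot(v_i-v_j)}{r_{ij}^3}.
\end{equation}

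\begin{corollary}\label{cor:bounds}
If \eqref{H} holds, then $I=U\le(3+\Lambda)/2$ and $m_1\sum_{j\ge2}m_jr_{1j}^{-2}\le\sqrt I$.
\end{corollary}

\begin{proof}
The choice $v_i=q_i$ in \eqref{first} gives $I=U$. The bound on $U$ follows from \eqref{shear} with $h=1$ and $\eta_i=1$, because $k_1\ge g-2$. Finally take $v_1=0$ and $v_j=(q_j-q_1)/r_{1j}$. These are subgradients of the convex function $|x-q_1|$, so all terms on the right of \eqref{first} are nonnegative. Keep only those with $i=1$, and bound the left side by $\sqrt I$.
\end{proof}

\subsection{Passage to the limit}

We now use the form $\E$, the operator $|\nabla|$ and the Poisson kernel $P_z$ defined in the Appendix. Given $m\in[0,1)$, a point $p\in\R^2$ and a density $\rho\in L^1\cap L^2$, write
\[
y=x-p,\qquad r=|y|,\qquad u=g*\rho,\qquad F=\nabla u,
\]
\[
\Phi=\frac{|x|^2}2+\frac mr+u,\qquad G=\nabla\Phi=x-\frac{my}{r^3}+F.
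\]
The components of $F$ are multiples of the Riesz transforms of $\rho$, so $F\in L^2$. A prime inside a double integral denotes the value at the second variable $x'$. Symmetrizing the truncated singular integral gives, for bounded Lipschitz $v$,
\begin{equation}\label{sym}
\int\rho\,F\cdot v=-\frac12\iint\rho\rho'\,\frac{(x-x')\cdot(v-v')}{|x-x'|^3}.
\end{equation}

We call $(m,p,\rho)$ a \emph{limit state} if
\begin{equation}\label{state}
0\le\rho\in L^1\cap H^{1/2},\qquad\int\rho=1-m,\qquad\rho\,G=0\ \text{ a.e.},
\end{equation}
and either $m=0$ and $p=0$, or else $m>0$ and
\begin{equation}\label{atom}
\int\frac\rho{r^3}<\infty,\qquad p=-\int\rho\,\frac y{r^3}.
\end{equation}

\begin{proposition}\label{prop:limit}
Consider a sequence of central configurations satisfying \eqref{H} with a fixed $\Lambda$, along which $m_1\to m<1$ and $m_2\to0$. Along a subsequence, $\sum m_i\delta_{q_i}$ converges weakly to $m\delta_p+\rho\,dx$, where $(m,p,\rho)$ is a limit state.
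\end{proposition}

\begin{proof}
The second moments are bounded by Corollary \ref{cor:bounds}. We may therefore assume that $\sum_{i\ge2}m_i\delta_{q_i}$ converges weakly, together with its first moment, to a measure $\mu$ of mass $1-m$. If $m>0$ we may also assume $q_1\to p$, and Corollary \ref{cor:bounds} then gives
\begin{equation}\label{r2}
\int r^{-2}d\mu<\infty.
\end{equation}
If $m=0$ we set $p=0$. Below, $\limsup$ is taken along the sequence.

{\bf Step 1. The limit of \eqref{shear}.} If $m=0$, take $\eta\equiv1$ and $\eta_i=1$. If $m>0$, take any Lipschitz function $\eta:\R^2\to[0,1]$ with $\eta(p)=0$, and put $\eta_i=\eta(q_i-q_1+p)$. In both cases $\sum m_i\eta_i\delta_{q_i}\to\eta\mu$ and $\sum m_i^2\eta_i^2\to0$. Since $U$ is bounded, the number
\[
\Theta(\eta)=1+\Lambda+\frac12\limsup\sum_{i<j}m_im_j\frac{(\eta_i-\eta_j)^2}{r_{ij}^3}
\]
is finite. For $\tau>0$, split $k_h$ into the nonnegative kernel $g-g_\tau$ and the bounded continuous kernel $g_\tau-g_h-h^2g_h^3$. Put
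\[
d_\tau(\eta)=\limsup\sum_{i\ne j}m_im_j\eta_i\eta_j\,(g-g_\tau)(r_{ij}).
\]
By \eqref{shear} and \eqref{FT},
\[
d_\tau(\eta)+\frac1{2\pi}\int\frac{e^{-\tau|\xi|}-(1+h|\xi|)e^{-h|\xi|}}{|\xi|}\,|\widehat{\eta\mu}|^2d\xi\le h^2\Theta(\eta).
\]
Let $\tau\downarrow0$. The integrand increases to a nonnegative limit, so in the limit each of the two terms is at most $h^2\Theta(\eta)$. Now let $h\to0$, dividing the second term by $h^2$ and using Fatou's lemma. We obtain
\begin{equation}\label{two}
\lim_{\tau\to0}d_\tau(\eta)=0,\qquad\pi\,\E(\eta\mu)\le\Theta(\eta).
\end{equation}
In particular, $\eta\mu$ has a density in $H^{1/2}\subset L^4$.

{\bf Step 2. The equation $\rho G=0$.} If $m=0$, Step 1 gives $\mu=\rho\,dx$ with $\rho\in H^{1/2}$. If $m>0$, take $\eta=\min(r,1)$. Together with \eqref{r2}, this gives $\mu=\rho\,dx$ and $\min(r,1)\rho\in L^4$. Apply H\"older's inequality near $p$ to
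\[
\rho^2=(\rho/r^2)^{2/3}(r^4\rho^4)^{1/3},\qquad(\rho/r)^{4/3}=(\rho/r^2)^{8/9}(r^4\rho^4)^{1/9}.
\]
It follows that $\rho\in L^2$ and $\rho/r\in L^{4/3}$. The Hardy--Littlewood--Sobolev inequality then yields, for $m>0$,
\begin{equation}\label{W}
W_0:=\iint\frac{\rho\rho'}{rr'\,|x-x'|}<\infty.
\end{equation}

In either case, let $v\in C_c^\infty(\R^2\setminus\{p\})$ and put $v_i=v(q_i)$ in \eqref{first}. For $r_{ij}\le\tau$ we have $g-g_\tau\ge(1-2^{-1/2})/r_{ij}$, and $\eta$ is bounded below near the support of $v$. By \eqref{two}, the contribution of the pairs with $r_{ij}\le\tau$ therefore has a $\limsup$ that tends to zero with $\tau$. Away from the diagonal the kernel is bounded and continuous. We may thus pass to the limit in \eqref{first}, and \eqref{sym} gives $\int\rho\,G\cdot v=0$. Hence $\rho G=0$. This completes the proof when $m=0$.

{\bf Step 3. The heavy body.} Let $m>0$. For $t>0$, the field $v=y/(r^2+t^2)$ is the horizontal part of the inversion of $(y,t)\in\R^3$ in the unit sphere. It therefore satisfies $|v-v'|\le|x-x'|/(rr')$. Multiplying $\rho G=0$ by $v$ and using \eqref{sym}, we get
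\[
m\int\frac{\rho}{r(r^2+t^2)}\le\int\rho\,\frac{|x|}r+\frac{W_0}2<\infty.
\]
Letting $t\to0$ gives $\int\rho/r^3<\infty$.

The center of mass relation $mp+\int x\rho=0$ holds in the limit, and $\int\rho F=0$ by \eqref{sym}. Integrating $\rho G=0$ thus gives the second relation in \eqref{atom}.

Finally take $\eta=\min((r/t-1)_+,1)$. It vanishes near $p$ and satisfies $|\eta-\eta'|\le2|x-x'|/\max(r,r')$. The sum defining $\Theta(\eta)$ converges by the argument of Step 2, so
\[
\Theta(\eta)=1+\Lambda+\frac m2\int\frac{\eta^2\rho}{r^3}+\frac14\iint\rho\rho'\frac{(\eta-\eta')^2}{|x-x'|^3}\le1+\Lambda+\frac m2\int\frac\rho{r^3}+W_0.
\]
The bound is independent of $t$. Letting $t\to0$ in the second part of \eqref{two} proves that $\rho\in H^{1/2}$.
\end{proof}

\section{The Instability without a Dominant Mass}\label{sec:inst}

Fix a limit state. Put $S=\{\rho>0\}$ and $Z=\{\rho=0\}$. Let $\Omega=\R^2\setminus\{p\}$ if $m>0$, and $\Omega=\R^2$ if $m=0$. We have $F\in H^{1/2}$ and
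\begin{equation}\label{riesz}
|\nabla|F=2\pi\nabla\rho,\qquad\dv F=-2\pi|\nabla|\rho.
\end{equation}
Since $\rho\in L^1\cap L^4$, the potential $\tilde u(x,z)=(g_z*\rho)(x)=(P_z*u)(x)$ is continuous for $z\ge0$ and tends to zero at infinity. It is harmonic for $z>0$, and
\begin{equation}\label{dz}
\tilde u(\cdot,0)=u,\qquad\partial_z\tilde u=-2\pi P_z*\rho.
\end{equation}

\subsection{Local properties of limit states}

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[(i)] If $\varphi\in H^{1/2}$ has compact support in $\Omega$ and vanishes a.e.\ on $Z$, then
\[
2\pi\E(\rho,\varphi)=\int(2+mr^{-3})\varphi.
\]
\item[(ii)] $\dv G\ge2\cdot{\bf 1}_Z$ in $\Omega$, in the sense of distributions.
\item[(iii)] If $x\in\Omega$ and $\limsup_{z\to0}P_z*\rho(x)>0$, then $\Phi$ is differentiable at $x$ and $\nabla\Phi(x)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{riesz}, $\dv G=2+mr^{-3}-2\pi|\nabla|\rho$ in $\Omega$. In (i) we have $\varphi G=0$. Lemma \ref{A1}, applied after cutting off $G$ away from the support of $\varphi$, gives $\langle\dv G,\varphi\rangle=0$. This is (i). Lemma \ref{A2} now gives
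\begin{equation}\label{sub}
2\pi|\nabla|\rho\le(2+mr^{-3}){\bf 1}_S\quad\text{in }\Omega,
\end{equation}
which implies (ii).

For (iii), choose a disc $O$ around $x$ and a smooth compactly supported field $G_0$ such that $G=F+G_0$ in $O$. Let $w$ be a component of $F+G_0$, or the negative of one. If $\varphi$ is supported in $O$ and vanishes on $\{w\le0\}$, then $\varphi\rho=0$. By \eqref{riesz} and Lemma \ref{A1}, $\E(F_j,\varphi)=0$ for $j=1,2$. Hence $\E(w,\varphi)=\int f\varphi$ for a fixed bounded continuous $f$, and Lemma \ref{A2} shows that $|\nabla|w_+$ is bounded above in $O$.

By this bound and \eqref{sub}, Lemma \ref{A3} applies to both $w_+$ and $\rho$. For the representatives given there, $\rho(x)>0$. If also $w_+(x)>0$, then $\rho w_+=0$ would force
\[
|\rho-\rho(x)|+|w_+-w_+(x)|\ge\min(\rho(x),w_+(x))>0\quad\text{a.e. in }O,
\]
contrary to Lemma \ref{A3}. So $w_+(x)=0$ for all four choices of $w$. By upper semicontinuity, the essential supremum of $|G|$ on small discs around $x$ tends to zero. Since $\Phi$ is continuous and has weak gradient $G$, (iii) follows.
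\end{proof}

\subsection{The symmetry of limit states}

At this stage $S$ could have many components, with a different value of $\Phi$ on each. The usual comparison of $\Phi$ with its reflection is therefore not available. We let the mirror rotate, and add a small harmonic penalty.

\begin{proposition}\label{prop:radial}
In every limit state, $p=0$ and $\rho$ is radial.
\end{proposition}

\begin{proof}
Choose axes with $p=(-|p|,0)$, and let $(r,\theta)$ be polar coordinates for $y$. Put
\[
V(r,\theta,z)=\tilde u-|p|r\cos\theta.
\]
This function is harmonic for $z>0$. On each circle centered at $p$, the functions $V(\cdot,\cdot,0)$ and $\Phi$ differ by a constant. For $\alpha,\vt\in[0,\pi]$ define
\[
D(\alpha,\vt,r,z)=V(r,\alpha-\vt,z)-V(r,\alpha+\vt,z).
\]

{\bf Claim.} {\it $D\le0$.}

Suppose that $D\ge2\kappa>0$ at some point. The linear part of $V$ contributes $-2|p|r\sin\alpha\sin\vt\le0$ to $D$, and $\tilde u$ is uniformly continuous and vanishes at infinity. Hence the set $\{D\ge\kappa\}$ is compact and lies in $\{r>0\}$. For the same reason there is $\beta\in(0,\pi/2)$ such that $D\le\kappa/2$ unless $\beta<\vt<\pi-\beta$.

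Put $b_0=1-2\beta/\pi$ and
\[
\psi_1=\vt+b_0\alpha,\qquad\psi_2=(\pi-\vt)+b_0(\pi-\alpha).
\]
Both take values in $[0,2\pi]$. Maximize $D-\frac\kappa{2\pi}\psi_k$ over all the variables and over $k\in\{1,2\}$. The supremum is at least $\kappa$. It is therefore attained, at a point with $r>0$ and $\beta<\vt<\pi-\beta$.

Keep $\alpha$ and $k$ fixed, and regard $(r,\vt,z)$ as cylindrical coordinates. Since $\vt$ is harmonic, $D-\frac\kappa{2\pi}\psi_k$ is harmonic in the quarter space $\{0<\vt<\pi,\ z>0\}$. It is not constant, because it is at most $\kappa/2$ for small $\vt$. The maximum point thus has $z=0$.

Let $x$ be the point of the plane with polar coordinates $(r,\alpha-\vt)$. By Hopf's lemma and \eqref{dz},
\[
0<\liminf_{z\to0}\frac{D(\alpha,\vt,r,0)-D(\alpha,\vt,r,z)}z\le\liminf_{z\to0}\frac{2\pi}z\int_0^zP_t*\rho(x)\,dt.
\]
Lemma \ref{lem:local}(iii) gives $\nabla\Phi(x)=0$.

Now replace $(\alpha,\vt)$ by $(\alpha+s,\vt-s)$. This moves $x$ along its circle and leaves the reflected point fixed, so $D$ changes by $o(s)$. Meanwhile $\psi_1$ changes by $-(1-b_0)s$ and $\psi_2$ changes by $(1-b_0)s$.
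\begin{itemize}
\item If $k=1$, a small $s>0$ would increase the maximum, so $\alpha=\pi$. Optimality of $k$ gives $\psi_1\le\psi_2$, that is, $\vt\le\beta$.
\item If $k=2$, a small $s<0$ would increase the maximum, so $\alpha=0$. Then $\psi_2\le\psi_1$ gives $\vt\ge\pi-\beta$.
\end{itemize}
Both conclusions contradict $\beta<\vt<\pi-\beta$, and the claim is proved.

Suppose that $p\ne0$, so that $m>0$. Write $V_0(y)=u(p+y)-|p|y_1$ and $D_0(y)=V_0(y_1,y_2)-V_0(-y_1,y_2)$. The claim with $\alpha=\pi/2$ says that $y_1D_0\le0$. Since $u$ is bounded, $D_0$ is not identically zero. Hence for $0<z\le1$,
\[
j(z):=-\int\partial_1P_z(y)\,V_0(y)\,dy=\frac{3z}{4\pi}\int\frac{y_1D_0(y)}{(r^2+z^2)^{5/2}}\,dy\le-c_0z
\]
with $c_0>0$. On the other hand, $j(z)=\partial_1\tilde u(p,z)-|p|$, so \eqref{atom} gives
\[
j(z)=\int\rho\,y_1\Bigl(\frac1{(r^2+z^2)^{3/2}}-\frac1{r^3}\Bigr),\qquad
\frac{|j(z)|}z\le\int\frac\rho{r^3}\min\Bigl(\frac rz,\frac{3z}{2r}\Bigr).
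\]
The last integral tends to zero with $z$, by dominated convergence. This contradiction shows that $p=0$.

When $p=0$, the polar axis may be chosen freely. The claim with $\alpha=\vt$ then says that every point minimizes $u$ on its circle. So $u$ is radial, and hence so is $\rho$.
\end{proof}

\begin{proposition}\label{prop:none}
Let $(m,0,\rho)$ be a limit state and $\nu=m\delta_0+\rho\,dx$. No point $x_0$ satisfies both
\begin{equation}\label{eqm}
\int\frac{d\nu(x)}{|x_0-x|^3}<\infty\qquad\text{and}\qquad x_0=\int\frac{x_0-x}{|x_0-x|^3}\,d\nu(x).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:radial}, $G=\gamma(r)x/r$. Lemma \ref{lem:local}(ii) becomes
\begin{equation}\label{mono}
(r\gamma)'\ge2r\,{\bf 1}_Z\quad\text{on }(0,\infty),
\end{equation}
and $\gamma=0$ a.e.\ on $S$. The set $S$ has positive measure. Let $a<b$ be the essential infimum and supremum of $r$ on $S$. The nondecreasing function $r\gamma$ vanishes on $(a,b)$, so by \eqref{mono} the set $Z$ has measure zero there. Thus $S=\{a<r<b\}$ up to a null set.

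We have $b<\infty$, because $F\in L^2$ and $F=mx/r^3-x$ on $S$. Off the closed annulus, $G$ is smooth in $\Omega$. By \eqref{mono}, $\gamma<0$ on $(0,a)$ and $\gamma>0$ on $(b,\infty)$. If $m=0$, then $a=0$. Otherwise $r\gamma$ would be negative and increasing on $(0,a)$, yet tend to zero at the origin.

Suppose that $x_0$ satisfies \eqref{eqm}. The first condition gives $x_0\in\Omega$. Off the closed annulus the second condition says $G(x_0)=0$, which we have just excluded. So $x_0$ belongs to a closed disc $B$ contained in $\Omega\cap\{a\le r\le b\}$.

Let $\rho_B$ be the function in \eqref{getoor}, and put $\varphi=(\rho_B-\rho)_+$. By Lemma \ref{lem:local}(i),
\[
\E(\varphi)\le\E(\rho_B-\rho,\varphi)\le0,
\]
so $\rho\ge\rho_B$. In a small sector with vertex $x_0$ we have $\rho_B(x)\ge c_1|x-x_0|^{1/2}$ with $c_1>0$. The first integral in \eqref{eqm} therefore diverges, a contradiction.
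\end{proof}

\subsection{The tides and the instability}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Suppose the lemma fails. Then there is a sequence of central configurations with \eqref{H}, $m_1\le1-\eps$ and $m_2\to0$, each having a body $i\ge2$ with $l_i<R$. By \eqref{cc} and H\"older's inequality,
\[
|q_i|\le\sum_{j\ne i}m_jr_{ij}^{-2}\le R^{2/3}.
\]
Pass to a subsequence along which $q_i\to x_0$, $m_1$ converges, and the conclusion of Proposition \ref{prop:limit} holds. By Proposition \ref{prop:radial}, $p=0$. Since $m_i\to0$, the measures $\sum_{j\ne i}m_j\delta_{q_j}$ converge weakly to $\nu=m\delta_0+\rho\,dx$.

Lower semicontinuity gives $\int|x_0-x|^{-3}d\nu\le R$. The bodies within distance $\tau$ of $q_i$ contribute at most $R\tau$ to the right side of \eqref{cc}. We may therefore pass to the limit in that equation. Thus $x_0$ satisfies \eqref{eqm}, contrary to Proposition \ref{prop:none}.
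\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C$ be the constant of Proposition \ref{prop:ell} for $s=1-\eps/2$. Choose $R\ge5$ with $\sqrt{R/8}\ge(2C+1)/\eps$, and take $\delta$ from Lemma \ref{lem:main}. Assume that $m_2\le\delta$ and $m_1\le1-\eps$.

Then $\sum l_i\ge5(N-1)>2N$. By Proposition \ref{prop:circ} the circular solution is unstable, which proves (i). Moreover,
\[
T\ge(N-1)\sqrt{R/2}\ge(2C+1)N/\eps.
\]
By Proposition \ref{prop:ell}, $\Gamma(e)\ge\pi T\ge N/\eps$ at $e=0$, and at all $e\in[0,s]$ outside a set of measure at most $\eps/2$. The interval $(s,1)$ has length $\eps/2$, so (ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $c=\min(\delta(1/11,\Lambda),10/11)$. Here $\Lambda=0$ for local minima, and in general $\Lambda$ is given by Proposition \ref{prop:circ}. If $m_2\le cM$, then $m_1>10M/11\ge cM$ by Theorem \ref{thm:main}(i). Otherwise $m_1\ge m_2>cM$.
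\end{proof}

\begin{remark}
Lemma \ref{lem:main} is false without \eqref{H}. For $N$ equal masses placed at the vertices and the center of a regular polygon, the tide at the center is asymptotic to $2\pi/\log N$. Removing \eqref{H} from Theorem \ref{thm:main} would therefore require a different argument.
\end{remark}

\appendix
\section*{Appendix}
\section{A Brief Review of the Half Laplacian}

On $\R^2$ let $|\nabla|=(-\Delta)^{1/2}$, and put
\[
\E(w,\varphi)=\frac1{4\pi^2}\int|\xi|\,\hat w\,\overline{\hat\varphi}\,d\xi=\frac1{4\pi}\iint\frac{(w-w')(\varphi-\varphi')}{|x-x'|^3},\qquad\E(w)=\E(w,w).
\]
The space $H^{1/2}=\{w\in L^2:\E(w)<\infty\}$ embeds in $L^4$. It is preserved by taking positive parts and by multiplication by smooth cutoffs. The double integral shows that $\E(w,\varphi)\le0$ if $w,\varphi\ge0$ and $w\varphi=0$. In particular $\E(w,w_+)\ge\E(w_+)$.

We have $|\nabla|g=2\pi\delta_0$. The Poisson kernel $P_z=zg_z^3/2\pi$ satisfies $P_z*g=g_z$. For a disc $B$ with center $x_B$ and radius $s$, Getoor's formula \cite{Ge} states that
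\begin{equation}\label{getoor}
\rho_B=\frac2{\pi^2}\bigl(s^2-|x-x_B|^2\bigr)_+^{1/2}\quad\text{satisfies}\quad\E(\rho_B,\varphi)=\frac1\pi\int\varphi
\end{equation}
for every $\varphi\in H^{1/2}$ supported in $\overline B$.

The next three lemmas are of a standard kind. We include their short proofs.

\begin{lemma}\label{A1}
If $w,\varphi\in H^{1/2}$ and $w\varphi=0$ a.e., then $\langle\partial_jw,\varphi\rangle=0$ for $j=1,2$.
\end{lemma}

\begin{proof}
Let $\Delta_s$ denote the difference with step $s>0$ in the $j$-th coordinate. From $w\varphi=0$ we get $|\varphi\,\Delta_sw|\le|\Delta_sw|\,|\Delta_s\varphi|$ a.e. By Plancherel's theorem and dominated convergence,
\[
s^{-1}\int\varphi\,\Delta_sw\to\langle\partial_jw,\varphi\rangle,\qquad s^{-1}\|\Delta_sw\|_2^2\to0,\qquad s^{-1}\|\Delta_s\varphi\|_2^2\to0.
\]
The Cauchy--Schwarz inequality gives the result.
\end{proof}

\begin{lemma}\label{A2}
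Let $w\in H^{1/2}$, and let $f$ be continuous on an open set $O$. Suppose that $\E(w,\varphi)\le\int f\varphi$ for every nonnegative $\varphi\in H^{1/2}$ that has compact support in $O$ and vanishes a.e.\ on $\{w\le0\}$. Then $|\nabla|w_+\le f\,{\bf 1}_{\{w>0\}}$ in $O$.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(O)$, $t>0$ and $\psi=(\varphi-tw_+)_+$. The function $\varphi-\psi=\min(\varphi,tw_+)$ is admissible, so
\[
\E(w_+,\varphi-\psi)\le\E(w,\varphi-\psi)\le\int f\min(\varphi,tw_+).
\]
Also $t\,\E(w_+,\psi)\le\E(\varphi,\psi)-\E(\psi)\le\E(\varphi)/4$. Divide the last inequality by $t$, add it to the previous one, and let $t\to\infty$.
\end{proof}

\begin{lemma}\label{A3}
Let $0\le w\in L^2$, and suppose that $|\nabla|w\le C$ near $x$. Then $w$ has an upper semicontinuous representative near $x$, for which $0\le w(x)<\infty$ and $P_z*|w-w(x)|\,(x)\to0$ as $z\to0$.
\end{lemma}

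\begin{proof}
Near $x$, the distribution $C-|\nabla|w$ is a nonnegative measure. Multiply it by a cutoff equal to $1$ near $x$, and call the result $2\pi\nu$. Then $h=w+g*\nu$ satisfies $|\nabla|h=C$ near $x$, so $h$ is smooth there by elliptic regularity. The representative $h-g*\nu$ is upper semicontinuous.

Since $P_z*g=g_z$ increases to $g$, we have $P_z*w(x)\to w(x)$, and in particular $w(x)\ge0$. Upper semicontinuity gives $P_z*(w-w(x))_+(x)\to0$. The last two limits together prove the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACS} A. Albouy, H. E. Cabral, A. A. Santos, Some problems on the classical $n$-body problem. Celest. Mech. Dyn. Astron. 113 (2012), 369--375.
\bibitem{BCLR} D. Balagu\'e, J. A. Carrillo, T. Laurent, G. Raoul, Dimensionality of local minimizers of the interaction energy. Arch. Ration. Mech. Anal. 209 (2013), 1055--1088.
\bibitem{CDM} J. A. Carrillo, M. G. Delgadino, A. Mellet, Regularity of local minimizers of the interaction energy via obstacle problems. Comm. Math. Phys. 343 (2016), 747--781.
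\bibitem{Ge} R. K. Getoor, First passage times for symmetric stable processes in space. Trans. Amer. Math. Soc. 101 (1961), 75--90.
\bibitem{He} M. Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2. Comment. Math. Helv. 58 (1983), 453--502.
\bibitem{HLO} X. Hu, Y. Long, Y. Ou, Linear stability of the elliptic relative equilibrium with $(1+n)$-gon central configurations in planar $n$-body problem. Nonlinearity 33 (2020), 1016--1045.
\bibitem{HLS} X. Hu, Y. Long, S. Sun, Linear stability of elliptic Lagrangian solutions of the planar three-body problem via index theory. Arch. Ration. Mech. Anal. 213 (2014), 993--1045.
\bibitem{HW} X. Hu, L. Wu, Moeckel's stability conjectures for circular relative equilibria and regimes of elliptic instability in the planar four-body problem. arXiv:2612.05960.
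\bibitem{Ka} W. Kahan, Spectra of nearly Hermitian matrices. Proc. Amer. Math. Soc. 48 (1975), 11--17.
\bibitem{Li} P. W. Lindstrom, Limiting mass distributions of minimal potential central configurations. Contemp. Math. 198 (1996).
\bibitem{Liu} B. Liu, Linear instability of elliptic rhombus solutions to the planar four-body problem. arXiv:1806.01641.
\bibitem{MS} K. R. Meyer, D. S. Schmidt, Elliptic relative equilibria in the $N$-body problem. J. Differential Equations 214 (2005), 256--298.
\bibitem{Mo94} R. Moeckel, Linear stability of relative equilibria with a dominant mass. J. Dynam. Differential Equations 6 (1994), 37--51.
\bibitem{OW} Y. Ou, Y. Wang, Spectral instability of the regular $n$-gon elliptic relative equilibrium in the planar $n$-body problem. arXiv:2510.26211.
\bibitem{Ra} T. Ransford, Potential Theory in the Complex Plane. Cambridge University Press, 1995.
\bibitem{Ro} G. E. Roberts, Spectral instability of relative equilibria in the planar $n$-body problem. Nonlinearity 12 (1999), 757--769.
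\bibitem{Rod} R. Rodiac, Stability conditions for mean-field limiting vorticities of the Ginzburg--Landau equations in 2D. arXiv:2310.01172.
\bibitem{Se} J. Serrin, A symmetry problem in potential theory. Arch. Ration. Mech. Anal. 43 (1971), 304--318.
\end{thebibliography}

\end{document}
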